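# Instance-Optimal Collision and Claw Detection Beyond the Birthday Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In collision detection, an algorithm has query access to a function $f\colon[n]\to[n]$ and must find $x\neq y$ with $f(x)=f(y)$. Ben-Eliezer, Grossman, and Naor showed that knowing $f$ up to a relabeling can save a factor of $\Omega(\log n)$ in queries, and conjectured that it never saves more. They made the same conjecture for finding a claw in a graph. Both were known only for instances that can be solved with $O(\sqrt{n/\log n})$ queries.

We prove both conjectures for all instances. For collisions, the bound is attained by the all-scales algorithm that was conjectured to attain it. A small change to that algorithm improves the competitive ratio to $O(\log\mathrm{opt})$. The proof establishes, for adaptive queries, an analogue of a principle from instance-optimal uniformity testing: whatever can be found under a random relabeling can be found from independent random subsamples.

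## 1 Introduction

You are auditing a hash function $f\colon[n]\to[n]$, which you can evaluate but not inspect, and your job is to exhibit two inputs with the same hash. A rival auditor has the same job and one advantage: a complete drawing of the graph $x\mapsto f(x)$, from which the names of the vertices have been erased. Your rival knows whether it is best to try many random inputs, to iterate $f$ from a single one, or to do something in between, and can revise the plan after every answer. *How many more evaluations than your rival will you need?*

Ben-Eliezer, Grossman, and Naor [BGN25] asked this question for general small patterns in functions and graphs. For a few very simple patterns the drawing saves only a constant factor. For most others, including fixed points, three-way collisions, and triangles, it can save a factor of $n^{\Omega(1)}$. Collisions in functions and claws in graphs were left in between. For these, they proved that the drawing can save a logarithmic factor, and conjectured that this is all it can do. This paper proves their conjecture.

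### 1.1 The Unlabeled Detection Setting

Throughout, $n\ge4$. For a permutation $\pi$ of $[n]$, the *relabeling* of $f$ by $\pi$ is $f^\pi=\pi^{-1}\circ f\circ\pi$. An algorithm *finds a collision* once it has queried two distinct points with the same image.

**Definition 1.1 (The structure-aware optimum).** If $f$ has a collision, $\mathrm{opt}(f)$ is the least $q$ for which some randomized $q$-query algorithm, which may depend on $f$, finds a collision in $f^\pi$ with probability at least $1/2$ for every $\pi$. If $f$ is injective, $\mathrm{opt}(f)=n$.

Write $W(x,\ell)=\{x,f(x),\dots,f^{\ell-1}(x)\}$ for the *walk* of $\ell$ steps from $x$. The following algorithm was proposed in [BGN25].

> **Algorithm 1 (The all-scales algorithm).** Keep one walker for each *cap* $2^i$, where $0\le i\le\lceil\log_2n\rceil$.
>
> 1. Each walker repeatedly draws an independent uniform $x\in[n]$ and visits the distinct vertices of $W(x,2^i)$ in order, one per round.
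> 2. A visited vertex is queried unless its answer is already stored.
> 3. Stop when the stored answers contain a collision, or when all $n$ vertices have been queried.
>
> In the *staggered* version, the walker with cap $2^i$ starts only in round $2^i$.

**Theorem 1.2 (Main Result: Collision Detection).** *On every $f\colon[n]\to[n]$, Algorithm 1 makes $O(\mathrm{opt}(f)\log n)$ queries in expectation. Its staggered version makes $O(\mathrm{opt}(f)\log(2\,\mathrm{opt}(f)))$.*

A *claw* in a simple undirected graph $G$ is a copy of $K_{1,3}$, not necessarily induced. Call a vertex of degree at least three a *center*. A query at $v$ either reports that $v$ is a center or returns its set of neighbors. Up to constant factors, this is the adjacency-list model in which a relabeling may also reorder the lists.

Define $\mathrm{opt}(G)$ as in Definition 1.1, where the goal is now to query a center. In the graph version of Algorithm 1, a walker visits the vertices at distance less than $2^i$ from $x$ in breadth-first order, and the algorithm stops upon querying a center.

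**Theorem 1.3 (Claw Detection).** *On every $n$-vertex graph $G$, the graph version of Algorithm 1 makes $O(\mathrm{opt}(G)\log n)$ queries in expectation. Its staggered version makes $O(\mathrm{opt}(G)\log(2\,\mathrm{opt}(G)))$.*

By the $\Omega(\log n)$ lower bounds of [BGN25], the best competitive ratio for each problem is therefore $\Theta(\log n)$.

**Remark 1.4 (The Las Vegas benchmark).** The conjecture is stated against competitors that are correct on every input, and are charged their expected cost $C$ on the worst relabeling of the instance. Our benchmark is at least as demanding, up to constants.

Indeed, such a competitor cannot announce a collision before finding one, since a partial injection extends to a permutation. Nor can it certify injectivity with fewer than $n$ queries. Markov's inequality then gives $\mathrm{opt}(f)\le2C$. Similarly, it cannot announce a claw before querying a center or seeing three edges at one vertex, and it cannot rule out a claw while four vertices are unqueried. Hence $\mathrm{opt}(G)\le2C+3$.

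**Why the birthday threshold matters.** With far fewer than $\sqrt n$ queries, a competitor's walks typically stay disjoint until they collide. With more queries, one walk often runs into the *starting point* of another. Such a *merge* reveals no collision, but it hands the competitor a longer path, and the competitor can decide what to do next based on the merges it has seen. We must show that merges are never worth more than a constant factor.

### 1.2 Related work

Instance optimality was introduced by Fagin, Lotem, and Naor [FLN03], and its unlabeled form in query complexity by Grossman, Komargodski, and Naor [GKN20]. Besides the lower bounds, [BGN25] proves the claw conjecture for graphs of structure-aware complexity $O(\sqrt{n/\log n})$. Sharing time equally among all caps goes back to the universal restart strategy of Luby, Sinclair, and Zuckerman [LSZ93].

**Collisions under the birthday threshold.** The closest work is by Ben-Eliezer, Grossman, Rozhoň, and Tětek [BGRT26]. They prove the collision conjecture for functions of structure-aware complexity at most $c\sqrt{n/\log n}$. Together with exhaustive search, this gives a ratio of $O(\sqrt{n\log n})$ over all functions, the best previous bound that we know of.

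Their proof couples the competitor with a variant of Algorithm 1 whose walkers share their starting points, on an event that excludes merges. They leave open both the remaining functions and the original algorithm with independent walkers. Theorem 1.2 settles both. Our Lemma 4.6 plays the role of their "oldest-first" budget bound, but is proved differently.

**Subsampling.** Our plan has a parallel in the instance-optimal uniformity tester of Blanc, Canonne, and Waingarten [BCW25]. They view a competitor that knows the instance up to relabeling as facing a uniformly random permutation. They then show that anything it can detect is visible in a random subsample of some size, so that a universal algorithm need only try all sizes. We prove an analogue of this reduction for adaptive queries. Their proof, through a chain rule for Hellinger distance, concerns passive samples, whereas ours uses a switching argument in the style of [MW90].

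The term "spread," and the use of a small cover in Claim 4.4, come from the theory of thresholds [FKNP21, PP24]. We need only an elementary case, which we prove.

### 1.3 Future work: Beyond query complexity

Algorithm 1 stores every answer, whereas practical collision search uses little memory. Is there an algorithm that competes with every structure-aware algorithm of comparable memory? One can also ask how much the unlabeled drawing helps an algorithm that makes quantum queries.

## 2 Technical Overview

A *segment of length $a$* is a sequence $(y,f(y),\dots,f^{a-1}(y))$ of $a$ distinct vertices. Let $c_\ell$ be the number of segments of length at most $\ell$. Then $c_\ell=\sum_x|W(x,\ell)|$, so a walker with cap $\ell$ spends $c_\ell/n$ rounds per start on average. In $m$ rounds it therefore subsamples the vertices at a rate of about $m/c_\ell$, without having to know $c_\ell$. Our main task is to show that these subsamples suffice.

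**Theorem 2.1 (Subsampling, informal).** *Let $m$ be a large constant multiple of $\mathrm{opt}(f)$. For each power of two $\ell=O(\mathrm{opt}(f))$, subsample the vertices independently at rate $m/c_\ell$, and walk $2\ell$ steps from each sampled vertex. With constant probability, these walks contain a collision. The analogous statement holds for claws.*

**The structure of the proof.** Suppose that the subsamples usually fail, and run a $q$-query competitor on a uniformly random relabeling.

1. **The competitor is spread.** It grows a path of length $\ell$ from a given vertex with probability $O(q/c_\ell)$. For two given vertices, the two bounds multiply. Thus it picks any one or two walks less often than the subsamples do.
2. **Pairs are enough.** A collision involves at most two walks. Since the subsamples usually fail, all collisions are accounted for by single walks and pairs of walks of small total rate. A union bound then shows that the competitor fails too.

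### 2.1 Switching without merges

Suppose that the competitor grows a path from $x$ to length $\ell$, one vertex at a time. Choose a segment $Y$ of any length $j\le\ell$. Pause the competitor when its path has length $j$, and exchange the labels of the path with the labels of $Y$. If no known edge enters or leaves $Y$, the competitor cannot have noticed the exchange.

Each such labeling therefore produces about $c_\ell$ new ones. Given a new labeling and the time of the pause, we can replay the competitor and undo the exchange. There are only $q$ possible times, so the original labelings form an $O(q/c_\ell)$ fraction of all labelings.

### 2.2 Switching through a merge

When a path $P$ of length $a$ merges into a path $Q$ of length $b$, the lengths strictly between $a$ and $a+b$ are skipped. To use a segment $Y$ of a skipped length, we must cut inside $Q$. Recording the cut costs another factor of $q$.

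We recover this factor by moving $Q$ to a new location $Z$, chosen in at least $q$ ways. The former contents of $Z$ take the place of $Q$, and we choose $Z$ so that they can be cut at the required point. A skipped length then contributes as much to the count as any other.

There are enough choices for $Y$ and $Z$ as long as few walks collide with the queried set. We stop the competitor when this first fails, and use the spread bounds themselves to show that it rarely does.

## 3 Preliminaries

When an algorithm runs on $f^\pi$, it sees *labels*, and the label $s$ stands for the *vertex* $\pi(s)$ of $f$. We call $\pi$ a *labeling*. Two vertex sets $A,A'$ *collide* if $f(u)=f(v)$ for some distinct $u\in A$ and $v\in A'$. We write $B(v,\ell)=\{x:v\in W(x,\ell)\}$.

**Parameters.** Let $q$ be the least power of two that is at least $2\,\mathrm{opt}$, and let $m=256q$. Until Section 6, we assume that $m\le n$. In particular, the instance has a collision or a center.

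Let $N_a$ be the number of segments of length $a$, so that $c_\ell=N_1+\dots+N_\ell$ and $c_0=0$. A segment is determined by its first vertex and its length, so $n=N_1\ge N_2\ge\cdots$. Define:

- $L$, the largest power of two with $L\le q$ and $c_L\ge mL$. It exists because $c_1=n\ge m$.
- $J$, the least integer with $c_J\ge c_L/2$. Thus $1\le J\le L$.

**Fact 3.1.** *The following hold.*

1. *The ratio $c_\ell/\ell$ is nonincreasing. In particular $c_{2\ell}\le2c_\ell$, and $c_\ell\ge m\ell$ for $\ell\le L$.*
2. *If $L<q$, then $c_L<2mL$.*
3. *For $\ell\le L$, we have $c_{\min(\ell,J)}\ge c_\ell/2$.*
4. *We have $N_J+\dots+N_L>c_L/2$, and hence $N_J>m/2$.*

*Proof.* Part 1 follows from the monotonicity of $N_a$. For part 2, the maximality of $L$ gives $c_L\le c_{2L}<2mL$. Parts 3 and 4 follow from $c_{J-1}<c_L/2\le c_J$ and $c_L\ge mL$. ∎

**Definition 3.2 (Sweep).** A *scale* is a power of two $\ell\le L$. An *item* is a pair $\alpha=(x,\ell)$ of a vertex and a scale. Its *rate* is $p_\alpha=m/c_\ell$, and its *walk* is $W(x,2\ell)$. A *sweep* is a family of independent counts $M_\alpha\sim\mathrm{Poi}(p_\alpha)$, and it *draws* the items whose count is positive.

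For a set $S$ of items, let $p(S)=\sum_{\alpha\in S}p_\alpha$. A sweep draws some item of $S$ with probability $1-e^{-p(S)}$.

**Definition 3.3 (Detached segment).** A segment is *detached* in a vertex set $E$ if its last vertex is not in $E$, and it contains every $u\in E$ for which it contains $f(u)$.

A segment that is detached in $E$ is also detached in every subset of $E$.

**Fact 3.4 (Moving detached segments).** *Fix a deterministic algorithm, and let $E$ be the set of vertices it queries in its first $t-1$ steps under the labeling $\pi$. Take disjoint segments that are detached in $E$. Let $\sigma$ be a permutation that maps each of them, in order, onto a segment, and fixes all other vertices. Then the first $t$ queried labels and the first $t-1$ answers are the same under $\sigma\pi$ as under $\pi$.*

*Proof.* Let $u\in E$. If $u$ lies in one of the segments, then $f(u)$ is the next vertex of that segment. Otherwise, neither $u$ nor $f(u)$ lies in any of them. In both cases $f(\sigma(u))=\sigma(f(u))$, so $f^{\sigma\pi}$ and $f^\pi$ agree at the label $\pi^{-1}(u)$. The claim follows by induction on the queries. ∎

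**Fact 3.5 (Harris's inequality [Har60]).** *If two events are both decreasing in a family of independent real random variables, then the probability of their intersection is at least the product of their probabilities.*

## 4 Subsampling for collisions: Proof of Theorem 2.1 for functions

**Theorem 4.1 (Formal version of Theorem 2.1 for functions).** *With probability at least $1/12$, the union of the walks drawn by four independent sweeps contains a collision.*

It is convenient to lengthen the walks of the top scale. The *extended walk* of $(x,\ell)$ is $W(x,2\ell)$ if $\ell<L$, and $W(x,2q)$ if $\ell=L$.

**Lemma 4.2.** *With probability at least $1/4$, the union of the extended walks drawn by two independent sweeps contains a collision.*

*Proof of Theorem 4.1.* If $L=q$, extended walks are ordinary walks and we are done. So let $L<q$. Condition on the first two sweeps, and suppose that their extended walks contain a collision $u,v$.

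If their ordinary walks miss $u$, then $u\in W(x,2q)\setminus W(x,2L)$ for some $x$. The last $2L$ vertices up to the first occurrence of $u$ on this walk are distinct, and all lie in $B(u,2L)$. Their items at scale $L$ have total rate $2Lm/c_L>1$ by Fact 3.1. Hence the third sweep covers $u$ with probability at least $1-1/e$. The fourth sweep does the same for $v$ if needed. Finally, $\frac14(1-1/e)^2>\frac1{12}$. ∎

The rest of this section proves Lemma 4.2 by contradiction. We assume from now on that

$$\Pr[\text{the extended walks of two independent sweeps contain a collision}]<1/4.\tag{$\star$}$$

Section 4.1 draws two consequences from $(\star)$. Section 4.2 states the spread lemma and derives the contradiction, and Section 4.3 proves the spread lemma.

### 4.1 Two structural results for functions on which sweeps fail

**Claim 4.3 (Few walks reach any one vertex).** *For every vertex $v$ and scale $\ell$, we have $|B(v,2\ell)|\le8c_\ell/m$. Consequently, $|B(v,\ell)|\le8c_\ell/m$ for every integer $1\le\ell\le L$.*

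*Proof.* Let $B=B(v,2\ell)$, and suppose that $|B|>8c_\ell/m\ge8\ell$. Each of two sweeps draws an item $(x,\ell)$ with $x\in B$ with probability at least $1-e^{-8}$. Given that both do, pick one such start uniformly from each. By symmetry, the resulting $x,x'$ are independent and uniform on $B$. The probability that one lies on the walk of the other is at most $4\ell/|B|<1/2$.

Suppose that neither does. The two walks share $v$, so there is a first vertex $z$ on the walk from $x$ that belongs to $W(x',2\ell)$. Since $z\notin\{x,x'\}$, it has a predecessor on each walk. These predecessors are distinct by the choice of $z$, so they form a collision. This happens with probability at least $(1-e^{-8})^2/2$, contradicting $(\star)$.

For the second statement, apply the first to the largest scale that is at most $\ell$. ∎

Call two items, possibly equal, *adjacent* if their extended walks collide. Let $\Gamma(\alpha)$ be the set of items adjacent to $\alpha$. An item $\alpha$ is *heavy* if $\alpha\in\Gamma(\alpha)$ or $p(\Gamma(\alpha))\ge1$. Let $H$ be the set of heavy items, and put

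$$d_\alpha=p(\Gamma(\alpha)\setminus H),\qquad \mu=\sum_{\alpha\notin H}p_\alpha d_\alpha.$$

**Claim 4.4 (Collisions have a small cover).** *We have $p(H)<1$ and $\mu<1$.*

*Proof.* If the first sweep draws a heavy item, a collision appears with conditional probability at least $1-1/e$. So $p(H)\ge1$ would give a collision with probability at least $(1-1/e)^2>1/4$.

Next, let $M,M'$ be the counts of the two sweeps. Let $X=\sum M_\alpha M'_\beta$, summed over ordered pairs of adjacent items outside $H$. Then $\mathbb E[X]=\mu$. Since $d_\alpha<1$ for $\alpha\notin H$,

$$\mathbb E[X^2]=\mu^2+2\sum_{\alpha\notin H}p_\alpha d_\alpha^2+\mu\le\mu^2+3\mu.$$

If $\mu\ge1$, Cauchy–Schwarz gives $\Pr[X>0]\ge\mu/(\mu+3)\ge1/4$, contradicting $(\star)$. ∎

### 4.2 The competitor is spread: Proof of Lemma 4.2

By averaging, some deterministic algorithm finds a collision within $q$ queries for at least half of all labelings. Fix this *competitor*. We may assume that it always makes exactly $q$ distinct queries. Let $\pi$ be uniform, and let $E_t$ be the set of vertices queried in the first $t$ steps.

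Call a set $E$ *quiet* if it contains no collision and $W(y,L)$ collides with $E$ for at most $2c_L/m$ vertices $y$. Let $\tau$ be the first $t$ for which $E_t$ is not quiet, or $q$ if there is none. Thus $E_0,\dots,E_{\tau-1}$ are quiet.

For $t<\tau$, the edges $u\to f(u)$ with $u\in E_t$ form disjoint paths and cycles. We call the path components, including isolated vertices, the *runs* of $E_t$. Each run is a segment that is detached in $E_t$. A run is *short* if its length is at most $J$, and *long* otherwise.

We give every vertex $x$ a *reach* $r(x)$, initially zero. The query in step $t\le\tau$ is at the last vertex of some run $P$ of $E_{t-1}$. Let $x$ be the first vertex of $P$ and let $a$ be its length. The reaches are updated as follows.

- If $P$ is long, nothing changes.
- If $P$ is short and the answer is the first vertex $z$ of a different short run $Q$, of length $b$, we call the step a *join*. We set $r(x)=\min(J,a+b-1)$ and *reset* $r(z)$ to zero.
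- If $P$ is short and the step is not a join, we set $r(x)=a$.

**Claim 4.5.** *After each step $t<\tau$:*

1. *In a short run of length $a$, the first vertex has reach $a-1$ and all others have reach zero. Every long run contains a vertex of reach $J$.*

*After each step $t\le\tau$:*

2. *The set $E_t$ is covered by the walks $W(x,r(x))$ with $0<r(x)<J$ and the walks $W(x,q)$ with $r(x)=J$.*

*Proof.* We use induction, both parts being clear for $t=0$. A step $t<\tau$ creates no collision, so it either closes a run into a cycle or concatenates two runs. If both runs are short, the rule for joins gives part 1. If one is long, its vertex of reach $J$ is unaffected.

For part 2, consider the newly queried vertex. If $P$ is short, it is covered because now $r(x)\ge a$. If $P$ is long, it is covered from the vertex of reach $J$ in $P$, because $a\le q$. The only reach that can decrease is that of $z$ in a join. The vertices previously covered from $z$ lie in $W(x,a+b-1)$, and $a+b-1\le t\le q$. So they are now covered from $x$. ∎

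A vertex that is reset has an incoming known edge, so its reach stays zero. Hence a vertex whose final reach is positive was never reset. From now on, $r(x)$ denotes the final reach, after step $\tau$.

**Lemma 4.6 (Spread lemma).** *For distinct vertices $x,x'$ and integers $1\le\ell,\ell'\le J$,*

$$\Pr[r(x)\ge\ell]\le\frac{4q}{c_\ell},\qquad \Pr[r(x)\ge\ell\text{ and }r(x')\ge\ell']\le\frac{4q}{c_\ell}\cdot\frac{4q}{c_{\ell'}}.$$

*Proof of Lemma 4.2.* Form a random set $\mathcal A$ with one item for each vertex $x$ of positive reach. If $r(x)=J$, the item is $(x,L)$. Otherwise it is $(x,\ell)$, where $\ell$ is the largest scale that is at most $r(x)$. By Claim 4.5, the extended walks of $\mathcal A$ cover $E_\tau$.

If $(x,\ell)\in\mathcal A$, then $r(x)\ge\min(\ell,J)$. Since $8q/m=1/32$, Lemma 4.6 and Fact 3.1(3) give, for distinct items $\alpha,\beta$,

$$\Pr[\alpha\in\mathcal A]\le\frac{p_\alpha}{32},\qquad\Pr[\alpha,\beta\in\mathcal A]\le\frac{p_\alpha p_\beta}{32^2}.$$

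(If the two items have the same vertex, the second probability is zero.) By Claim 4.4 and Markov's inequality, each of the following events has probability at most $1/32$:

- $\mathcal A$ contains a heavy item;
- $\mathcal A\setminus H$ contains two distinct adjacent items;
- $\sum_{\alpha\in\mathcal A\setminus H}d_\alpha>1$.

Suppose that none of them occurs. Then $E_\tau$ contains no collision. Moreover, the items adjacent to some member of $\mathcal A$ have total rate at most $p(H)+1\le2$. If $W(y,L)$ collides with $E_\tau$, then $(y,L)$ is such an item, and its rate is $m/c_L$. So there are at most $2c_L/m$ such $y$, and $E_\tau$ is quiet. This forces $\tau=q$, so the competitor finds no collision.

The competitor therefore succeeds with probability at most $3/32<1/2$. This contradiction refutes $(\star)$. ∎

### 4.3 Proof of Lemma 4.6

We first show that there are many places to which runs can be moved.

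**Claim 4.7 (Room to switch).** *Let $E$ be a quiet set of at most $q$ vertices. Let $D$ be a union of at most seven segments, each of length at most $L$.*

1. *For $1\le\ell\le J$, at least $c_\ell/2$ segments of length at most $\ell$ avoid $D$ and are detached in $E$.*
2. *For $1\le k<b\le J$, at least $q$ segments of length $b$ avoid $D$ and have the following property: their first $k$ vertices and their last $b-k$ vertices each form a segment detached in $E$.*

*Proof.* Call $y$ *blocked* if $W(y,L)$ collides with $E$ or meets $D$. If $W(y,L)$ meets a segment of length at most $L$ that ends at $v$, then $y\in B(v,2L)$. By quietness and Claim 4.3, the number of blocked vertices is at most

$$(2+7\cdot8)\,c_L/m=58c_L/m.$$

Consider a segment contained in $W(y,L)$ for an unblocked $y$. It avoids $D$. Since it does not collide with $E$, an outside vertex of $E$ can map into it only at its first vertex. It is therefore detached, unless its first vertex is in $f(E)$ or its last vertex is in $E$.

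*Part 1.* From the $c_\ell$ segments of length at most $\ell$, we discard three kinds, counted using Fact 3.1(1) and Claim 4.3.

- Those with a blocked first vertex. There are at most $58\ell c_L/m\le58Lc_\ell/m\le58qc_\ell/m$.
- Those with first vertex in $f(E)$. There are at most $q\ell\le qc_\ell/m$.
- Those with last vertex in $E$. There are at most $\sum_{v\in E}|B(v,\ell)|\le8qc_\ell/m$.

In total we discard at most $67c_\ell/256<c_\ell/2$ segments.

*Part 2.* By Fact 3.1(4), more than $c_L/2$ segments have length in $[J,L]$. At most $58Lc_L/m<c_L/4$ of them have a blocked first vertex. By Claim 4.3, at most $8c_L/m$ of them end at any one vertex. So those with an unblocked first vertex have at least $m/32=8q$ distinct last vertices.

Keep one such segment for each last vertex, and shorten it to its final $b$ vertices. Two segments of equal length that agree in some position also agree in the last position. The kept segments therefore have distinct vertices in each position. Discard those whose first or $(k+1)$st vertex is in $f(E)$, and those whose $k$th or last vertex is in $E$. This removes at most $4q$ segments, and all the others are as required. ∎

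*Proof of Lemma 4.6.* Fix $x$, and consider a labeling $\pi$ with $r(x)\ge\ell$.

**Footprints.** For $1\le j\le\ell$, let $t\le\tau$ be the step in which the reach of $x$ first becomes at least $j$. This step queries the last vertex of a short run $P$ of $E_{t-1}$ that starts at $x$. By Claim 4.5, the length $a$ of $P$ satisfies $a\le j$.

If $a=j$, the *footprint* of $j$ is $P$. If $a<j$, the step is a join with a short run $Q$ of length $b$, and $k=j-a$ satisfies $1\le k<b$. The footprint is then $P\cup Q$. Every footprint lies in $W(x,2J)$, which is a union of at most two segments of length at most $J$.

**Moves.** A *move for $x$* starts by choosing a segment $Y$ of some length $j\le\ell$ that avoids $W(x,2J)$ and is detached in $E_{\tau-1}$. The length $j$ determines $t$ and the footprint. The move then makes one more choice, which yields a permutation $\sigma$ and a *code* in $[q]\times\{0,1\}\times[q]$.

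*Case 1: $a=j$.* Choose any $i\in[q]$. The permutation $\sigma$ exchanges $P$ and $Y$ in order, and the code is $(t,0,i)$. The index $i$ serves only to balance the count between the two cases.

*Case 2: $a<j$.* Choose a segment $Z$ of length $b$ that avoids $W(x,2J)\cup Y$, such that its first $k$ vertices $Z_1$ and its last $b-k$ vertices $Z_2$ are both detached in $E_{\tau-1}$. The permutation $\sigma$ maps five segments in order:

| Segment | Image under $\sigma$ |
|---|---|
| $P$ | the first $a$ vertices of $Y$ |
| $Z_1$ | the last $k$ vertices of $Y$ |
| $Y$ | $P$ followed by the first $k$ vertices of $Q$ |
| $Z_2$ | the last $b-k$ vertices of $Q$ |
| $Q$ | $Z$ |

Since $k<b$, the $k$th vertex of $Q$ was queried in some step $i<t$. The code is $(t,1,i)$.

In both cases $\sigma$ fixes all other vertices. The moved segments are disjoint and detached in $E_{t-1}$, and their images are segments. So Fact 3.4 applies. By Claim 4.7 with $E=E_{\tau-1}$, there are at least $qc_\ell/2$ moves.

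**Decoding.** We claim that $\sigma\pi$ and the code determine both $\pi$ and the move. Run the competitor under $\sigma\pi$ until it names its $t$th query. By Fact 3.4, we see the same labels as under $\pi$. In particular, we learn the runs of $E_{t-1}$ as sequences of labels.

The run that ends at the $t$th queried label is $P$, which gives $a$. In Case 2, the run containing the $i$th queried label is $Q$, which gives $b$, and the position of that label gives $k$. The labeling $\sigma\pi$ sends the first label of $P$ to the first vertex of $Y$, and the first label of $Q$ to the first vertex of $Z$. The original vertices of $P$ and $Q$ are found by walking from $x$. We have thus recovered the move and $\sigma$, and hence $\pi$.

**One vertex.** By decoding, the map from pairs (labeling, move) to pairs (labeling, code) is injective. Therefore

$$n!\cdot\Pr[r(x)\ge\ell]\cdot\frac{qc_\ell}{2}\le n!\cdot2q^2,$$

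which is the first bound.

**Two vertices.** Now suppose that $r(x)\ge\ell$ and $r(x')\ge\ell'$. We first check that every footprint $F$ for $x$ is disjoint from every footprint $F'$ for $x'$. Their steps $t,t'$ differ, since a step raises at most one reach. By symmetry, say $t<t'$.

After step $t$, all of $F$ lies in the component of $x$ in the graph of known edges. The footprint $F'$ consists of one or two short runs of $E_{t'-1}$. If $F$ meets $F'$, then $x$ lies in one of these runs. Its reach is positive at that time, so by Claim 4.5 it is the first vertex of the run. Then either $x=x'$, or step $t'$ resets $x$. Both are impossible.

Choose a move for $x$ and then a move for $x'$. We require each chosen segment to avoid $W(x,2J)\cup W(x',2J)$ and all previously chosen segments. At most seven segments must be avoided at any point, so Claim 4.7 gives at least $(qc_\ell/2)(qc_{\ell'}/2)$ pairs of moves. Their permutations $\sigma,\sigma'$ have disjoint supports. Record the labeling $\sigma\sigma'\pi$ and both codes.

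To decode, read off which step is earlier, say $t<t'$. The segments moved by $\sigma'$ are detached in $E_{t'-1}$, and hence in $E_{t-1}$. So Fact 3.4 applies to $\sigma\sigma'$ at step $t$. Since $\sigma\sigma'$ agrees with $\sigma$ on $F$, the decoding above recovers the move for $x$, and so $\sigma$. We then know $\sigma'\pi$, from which the other code recovers the move for $x'$ and $\pi$. Therefore

$$\Pr[r(x)\ge\ell\text{ and }r(x')\ge\ell']\cdot\frac{qc_\ell}{2}\cdot\frac{qc_{\ell'}}{2}\le(2q^2)^2,$$

which is the second bound. ∎

## 5 Subsampling for claws: Proof of Theorem 2.1 for graphs

In a graph, the competitor can extend its paths at both ends. In return, paths do not branch before they reach a center, and a single walk suffices to find one.

Let $G_0$ be obtained from $G$ by deleting all edges at centers. Its components are paths and cycles, and we fix an orientation along each. A *segment* is now a directed path in $G_0$, and its length is its number of vertices. Define $N_a$, $c_\ell$, $L$, $J$, and sweeps from these segments as in Section 3. Fact 3.1 holds unchanged. The walk of the item $(x,\ell)$ is the set of vertices at distance less than $2\ell$ from $x$ in $G$.

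**Theorem 5.1 (Formal version of Theorem 2.1 for graphs).** *With probability at least $1-e^{-1/2}$, some walk drawn by a single sweep contains a center.*

Call a vertex a *target* if it is a center or a neighbor of one. Every target is an end of a path component of $G_0$, possibly a single vertex. Let $\mathcal R$ be the set of components that contain a target.

Fix a deterministic competitor that makes at most $\mathrm{opt}(G)$ queries and finds a center for at least half of all labelings. Until it queries a target, its answers on $G$ and on $G_0$ are the same. So when run on $G_0$, it queries a target for at least half of all labelings.

We simulate each of its queries by two *directed queries*, for the successor and the predecessor of a label, skipping those whose answer is known. A directed query returns $\bot$ if there is no such vertex. The simulation makes at most $q$ directed queries. With probability at least $1/2$, it receives $\bot$ on some path of $\mathcal R$.

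A *run* is now a path component of the graph of known edges. It is *open* if none of its vertices has returned $\bot$, and *short* if its length is at most $J$.

**Claim 5.2 (Open runs are spread).** *Condition on the queries and answers so far. An open short run of length $a$ occupies a given segment with probability at most $2/N_a$. Two distinct open short runs, of lengths $a$ and $b$, occupy two given segments with probability at most $4/(N_aN_b)$.*

*Proof.* The labeling is uniform among those consistent with the answers. For such a labeling, call a segment *free* if neither the predecessor of its first vertex nor the successor of its last vertex is known, where an answer $\bot$ counts as known. Open runs are free. Every answer that involves a free segment concerns an edge between two of its consecutive vertices. Hence exchanging two disjoint free segments of equal length preserves consistency.

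Let $a\le J$. At most $2q$ segments of length $a$ are not free, and at most $2q$ meet any given segment of length at most $J$. By Fact 3.1(4), $N_a>128q$. So at least $N_a-8q\ge N_a/2$ free segments of length $a$ avoid any three given segments of length at most $J$.

For one run, exchange it with any of at least $N_a/2$ free segments disjoint from it. The new labeling reveals the chosen segment, and hence the old labeling. This proves the first bound. For two runs, choose free segments of lengths $a$ and $b$ that avoid both runs and each other, and make both exchanges. There are at least $N_aN_b/4$ choices, and the map is again injective. ∎

*Proof of Theorem 5.1.* Each open short run has a distinguished *seed*. Initially, every vertex is the seed of its own run. When a query is made at an end of an open short run $P$ of length $a$, we give *credit* to its seed:

- If the answer attaches a different open short run $Q$, of length $b$, the credit is $bN_a$. The seed of $P$ becomes the seed of the combined run.
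- Otherwise, the credit is $N_a$.

Since $c_{a-1}+bN_a\ge c_{a+b-1}$, induction gives two invariants. The seed of an open short run of length $a$ has total credit at least $c_{a-1}$. Every open run that is not short contains a vertex of total credit at least $c_J$.

Fix a vertex $x$, and condition on the history before a step. The position of the seed within $P$ is known. So the event that the seed is $x$ determines the segment occupied by $P$. The further event that $Q$ is attached determines the segment occupied by $Q$. By Claim 5.2, the expected credit given to $x$ in this step is at most

$$N_a\cdot\frac2{N_a}+\sum_Q(|Q|-1)N_a\cdot\frac4{N_aN_{|Q|}}\le2+\frac{4q}{128q}\le3.$$

Here the sum is over the other open short runs, which together have at most $q$ edges. By Markov's inequality, $x$ collects total credit at least $c_j$ with probability at most $3q/c_j$.

Consider the first $\bot$ returned on a path $R\in\mathcal R$, at one of its ends. Just before this step, the run at that end is open and has length at most $\min(|R|,q)$. By the invariants, there is some $j\le\min(|R|,q)$ such that, just after the step, the $j$th vertex from that end has credit at least $c_{\min(j,J)}$. A union bound over paths, ends, and $j$ gives

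$$\frac12\le\sum_{R\in\mathcal R}\ \sum_{j\le\min(|R|,q)}\frac{6q}{c_{\min(j,J)}}.\tag{1}$$

We claim that

$$\Lambda:=\sum_{R\in\mathcal R}\ \sum_{j\le\min(|R|,L)}\frac m{c_j}\ \ge\ \frac12.$$

If $\min(|R|,q)>L$ for some $R$, then $\Lambda\ge mL/c_L>1/2$ by Fact 3.1(2). Otherwise, (1) and Fact 3.1(3) give $1/2\le12q\Lambda/m$, which also implies the claim.

Finally, fix a target end of each $R\in\mathcal R$. For $j\le\min(|R|,L)$, the $j$th vertex $x$ from that end is within distance $j$ of a center. Let $\ell$ be the largest scale that is at most $j$. Since $j<2\ell$, the walk of $(x,\ell)$ contains a center, and the rate of this item is at least $m/c_j$. These items are distinct and have total rate at least $\Lambda$, which proves the theorem. ∎

## 6 Reduction to Theorem 2.1

It remains to show that the walkers carry out the sweeps quickly. Asking every walker to finish on time would require a union bound over the scales. We avoid it by noting that at most two walkers matter.

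*Proof of Theorems 1.2 and 1.3.* If the instance has no collision, or no center, then $\mathrm{opt}=n$. The algorithm halts almost surely, after $n$ queries. For all other instances, we prove the following statement for both versions of the algorithm:

$(\dagger)$ *Given any history of at least $2q$ rounds, the algorithm stops within $133m$ more rounds with probability at least $1/24$.*

If $m>n$, the walker with cap $1$ visits any two given vertices within $m$ rounds with probability at least $1-2/e$, and $(\dagger)$ follows. So assume that $m\le n$. For every scale $\ell$, the walker with cap $2\ell$ then exists and has started.

Let $w(x,\ell)$ be the number of rounds that this walker spends on the start $x$, stopping at the first center in the graph case. We have

$$w(x,\ell)\le4q\qquad\text{and}\qquad\sum_xw(x,\ell)\le8c_\ell.\tag{2}$$

For functions, $w(x,\ell)\le2\ell$ and the sum equals $c_{2\ell}$. For graphs, every vertex visited before the first center is at distance less than $2\ell$ from $x$ in $G_0$. Hence $w(x,\ell)\le4\ell$, and the sum is at most $2c_{2\ell}+n$. In both cases, (2) follows from Fact 3.1(1).

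For each scale $\ell$, consider the next $\mathrm{Poi}(4mn/c_\ell)$ starts of the walker with cap $2\ell$, where these Poisson variables are independent of each other and of the algorithm. The numbers $M_{x,\ell}$ of these starts at each vertex $x$ are independent $\mathrm{Poi}(4m/c_\ell)$ variables. They are therefore distributed as the sum of four independent sweeps.

Call a set of one or two items a *witness* if its walks contain a collision, or a center in the graph case. A witness is *present* if its counts are positive. By Theorems 4.1 and 5.1, some witness is present with probability at least $1/12$.

Order the witnesses arbitrarily. Fix a witness $S$, and condition on its being present. The counts remain independent. A $\mathrm{Poi}(\lambda)$ variable conditioned to be positive has mean at most $1+\lambda$. So by (2), the *load* $\sum_xM_{x,\ell}\,w(x,\ell)$ of any scale has conditional mean at most $32m+8q\le33m$. By Markov's inequality, with conditional probability at least $1/2$, each scale that occurs in $S$ has load at most $132m$.

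This event is decreasing in the counts, and so is the event that no earlier witness is present. By Fact 3.5, the bound of $1/2$ still holds when we condition on $S$ being the *first* present witness. Now sum over $S$. With probability at least $1/24$, some present witness has load at most $132m$ at each of its scales. The corresponding walkers finish their current walks within $4q$ rounds, and visit the witness within $132m$ more. This proves $(\dagger)$.

By $(\dagger)$, the number $T$ of rounds satisfies

$$\Pr[T>2q+133mk]\le(23/24)^k\qquad\text{for every integer }k\ge0.$$

Algorithm 1 makes at most $T(2+\log_2n)$ queries, which is $O(m\log n)$ in expectation. Its staggered version makes at most $T(1+\log_2T)$ queries, which is $O(m\log m)$ in expectation. Since $m\le1024\,\mathrm{opt}$, both theorems follow. ∎

## References

[BCW25] G. Blanc, C. L. Canonne, and E. Waingarten. Instance-optimal uniformity testing and tracking. *FOCS*, 2025.

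[BGN25] O. Ben-Eliezer, T. Grossman, and M. Naor. On the instance optimality of detecting collisions and subgraphs. *ICALP*, 2025. arXiv:2312.10196.

[BGRT26] O. Ben-Eliezer, T. Grossman, V. Rozhoň, and J. Tětek. Collision detection is instance Õptimal under the birthday threshold. arXiv:2609.37342, 2026.

[FKNP21] K. Frankston, J. Kahn, B. Narayanan, and J. Park. Thresholds versus fractional expectation-thresholds. *Annals of Mathematics*, 2021.

[FLN03] R. Fagin, A. Lotem, and M. Naor. Optimal aggregation algorithms for middleware. *Journal of Computer and System Sciences*, 2003.

[GKN20] T. Grossman, I. Komargodski, and M. Naor. Instance complexity and unlabeled certificates in the decision tree model. *ITCS*, 2020.

[Har60] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society*, 1960.

[LSZ93] M. Luby, A. Sinclair, and D. Zuckerman. Optimal speedup of Las Vegas algorithms. *Information Processing Letters*, 1993.

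[MW90] B. D. McKay and N. C. Wormald. Uniform generation of random regular graphs of moderate degree. *Journal of Algorithms*, 1990.

[PP24] J. Park and H. T. Pham. A proof of the Kahn–Kalai conjecture. *Journal of the American Mathematical Society*, 2024.
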